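\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}

\title{Symplectic instanton homology:\\ integer surgery and the equation $x+y=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preamble}

This note gives a short proof of the surgery exact sequence in symplectic instanton homology, the main theorem of Cazassus's thesis \cite{these}. The proof works over $\zz$, for every surgery triad and every twisting class. It rests on one observation: the quaternionic line $x+y=1$ is a Lagrangian cobordism between the three Dehn fillings.

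\section{Introduction}

\subsection{Brief history}

Floer discovered that the instanton homologies of three Dehn fillings, with slopes at pairwise distance one, fit into an exact triangle, provided that one filling carries a twisted bundle \cite{BD}. Similar triangles hold in Heegaard Floer and monopole homology \cite{OS,KMOS}.

Manolescu and Woodward \cite{MW} defined a symplectic counterpart $HSI(Y)$ of instanton homology. It is the Floer homology of the two Lagrangians that a Heegaard splitting of $Y$ determines in the extended moduli space of Huebschmann and Jeffrey \cite{jeffrey}. Cazassus \cite{these,surgery} introduced the twisted groups $HSI(Y,c)$, for $c\in H_1(Y;\zz_2)$, and proved Floer's triangle for them.

\subsection{Overview of the existing proofs}

Cazassus adapts Seidel's exact sequence for a symplectic Dehn twist \cite{Seidel}, following Wehrheim and Woodward \cite{WWtriangle}. He first extends that sequence to quilted Floer homology relative to hypersurfaces. This step uses quilted Lefschetz fibrations, a vanishing theorem for their sections, a count of low-energy curves, and a passage through the Novikov ring. He then compares a Dehn twist of the torus with a symplectic Dehn twist of its moduli space, by cutting the surface and taking a symplectic quotient. Horton's triangle for traceless character varieties \cite{Horton} also comes from Seidel's sequence.

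Biran and Cornea \cite{BC} showed that a monotone Lagrangian cobordism yields exact sequences, and Mak and Wu \cite{MakWu} used this to reprove the Dehn twist sequences by Lagrangian surgery. These results are stated in characteristic two, for exact or monotone symplectic manifolds. To reach $HSI$ from them one would need to extend them to integer coefficients and to the degenerate compactification of \cite{MW}. One would also still need the comparison between the two kinds of Dehn twist.

\subsection{Results}

\paragraph{Statement of the main result}
Let $Y$ be a compact connected oriented $3$-manifold bounded by a torus. For an oriented essential simple curve $\delta$ in this torus, let $Y_\delta$ be the Dehn filling along $\delta$. We orient the torus as the boundary of the solid torus; Remark~\ref{rem:orient} treats the other choice.

\begin{defi}
The fillings $(Y_\alpha,Y_\beta,Y_\gamma)$ form a \emph{surgery triad} if $\alpha\cdot\beta=\beta\cdot\gamma=\gamma\cdot\alpha=-1$.
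\end{defi}

\begin{theo}[Surgery exact sequence, {\cite[Theorems 1.3 and 5.2]{these}}]\label{main}
Consider a surgery triad and a class $c\in H_1(Y;\zz_2)$. Write $c_\delta$ for the image of $c$ in $H_1(Y_\delta;\zz_2)$, and $k_\alpha$ for the class of the core of the solid torus in $Y_\alpha$. With integer coefficients, there is a long exact sequence
\[
\cdots\to HSI(Y_\alpha,c_\alpha+k_\alpha)\to HSI(Y_\beta,c_\beta)\to HSI(Y_\gamma,c_\gamma)\to HSI(Y_\alpha,c_\alpha+k_\alpha)\to\cdots .
\]
\end{theo}

\paragraph{Idea of the proof}
In genus one, the moduli space is an open set of pairs $(A,B)$ of unit quaternions. Polar coordinates identify $(\hh^*)^2$ with $\rr^2\times SU(2)^2$, where $A=x/|x|$ and $B=y/|y|$. The line $x+y=1$ then becomes a simply connected Lagrangian in the product of a plane with the moduli space. It has three ends:
\[
B\to-A\ \text{ as }x\to\infty,\qquad A\to1\ \text{ as }y\to0,\qquad B\to1\ \text{ as }x\to0 .
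\]
These are the Lagrangians of the three fillings, and the minus sign is the class $k_\alpha$. In genus $g$ one multiplies by $SU(2)^{g-1}$.

Now slide a straight line across the plane. In one position it crosses a single end, and in another it crosses the other two. Floer homology does not change, and in the second position the maximum principle shows that the Floer complex is a mapping cone.

The only holomorphic curves in this argument are strips, and no count of them has to be evaluated. Dehn twists, Lagrangian surgery, Lefschetz fibrations, quilts, holomorphic triangles and Novikov rings do not appear.

\paragraph{Credit and scope}
The sliding argument is due to Biran and Cornea \cite[Theorem 2.2.1]{BC}; we prove the version we need in Section~\ref{sec:floer}. The complex line $x+y=1$ gives an area-preserving map from arguments to logarithms of moduli, as explained by Passare \cite{Passare}. The same line, with straightened ends, is the Lagrangian pair of pants of Mikhalkin and Matessi \cite{Mikhalkin,Matessi}. They use the imaginary part of $d\log x\wedge d\log y$, whereas we use the real part. What appears to be new is the quaternionic line as a cobordism in the extended moduli space, and the resulting proof.

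From \cite{these} we take only the definition of $HSI(Y,c)$, including its independence of the Heegaard splitting. A separate theorem there identifies two of its maps, modulo $2$, with maps induced by $4$-dimensional cobordisms. We make no such claim for the maps constructed here.

\section{Symplectic instanton homology of a manifold with a class}

\subsection{Extended moduli space and compactification}

Let $\Sigma$ be a closed oriented surface of genus $g\geq1$, and $\Sigma'$ the complement of an open disc. Choose standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(\Sigma')$, with $a_j\cdot b_j=1$. Put
\[
\N=\Big\{(A_1,B_1,\dots,A_g,B_g)\in SU(2)^{2g}\ :\ \prod_j[A_j,B_j]\neq-1\Big\},
\]
and let $Z\subset\N$ be the compact set where the product equals $1$. Holonomy identifies $\N$ with the space of flat connections on $\Sigma'$ that equal $\theta\,ds$ near the boundary circle $\rr/\zz$, for some $|\theta|<\pi\sqrt2$, modulo gauge transformations trivial near the boundary. The Huebschmann--Jeffrey symplectic form is
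\begin{equation}\label{HJ}
\tilde\omega(\mu,\nu)=\int_{\Sigma'}\langle\mu\wedge\nu\rangle,\qquad \langle\xi,\xi'\rangle=-\operatorname{Tr}(\xi\xi').
\end{equation}

\begin{prop}[{\cite[Assumption 2.5 and Section 4]{MW}}]\label{compactif}
There are a closed symplectic manifold $(M,\omega)$, a symplectic hypersurface $R$ with $M\setminus R=\N$, an $\omega$-compatible almost complex structure $\tilde J$ preserving $TR$, and an open neighbourhood $\W$ of $Z$ with closure in $\N$, such that:
\begin{enumerate}
\item[$(i)$] $\tilde\omega$ extends to a closed form on $M$, of class $\kappa c_1(M)$ with $\kappa>0$, and $\tilde J$ is $\tilde\omega$-compatible on $\N$;
\item[$(ii)$] $\omega$ and $\tilde\omega$ are equal on $\W$ and cohomologous on $\N$;
\item[$(iii)$] $c_1(\pi_2(\N))\subset4\zz$;
\item[$(iv)$] every nonconstant $\tilde J$-holomorphic sphere of Chern number zero has intersection number at most $-2$ with $R$.
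\end{enumerate}
\end{prop}

\subsection{Floer homology relative to the hypersurface}\label{sec:HF}

Let $L,K\subset\W$ be closed, simply connected, spin Lagrangians, made transverse by a small Hamiltonian isotopy. Let $(J_t)_{t\in[0,1]}$ be $\omega$-compatible almost complex structures equal to $\tilde J$ outside $\W$. Consider the solutions $u\colon\rr\times[0,1]\to M$ of
\[
\partial_su+J_t\partial_tu=0,\qquad u(s,0)\in L,\qquad u(s,1)\in K,\qquad \lim_{s\to\pm\infty}u=x_\pm .
\]
For generic $(J_t)$ they are regular, and those of index at most $2$ are transverse to $R$. The complex $CF(L,K)$ is the free abelian group on $L\cap K$. The coefficient of $x_-$ in $\partial x_+$ is the signed number of solutions of index $1$ that avoid $R$, modulo translation. The homology $HF(L,K)$ is independent of the perturbations \cite[Lemma 2.3 and Proposition 2.10]{MW}.

We shall use the usual tools behind this definition: Gromov compactness, gluing of strips, continuation by moving boundary conditions \cite{Oh}, and orientations induced by spin structures \cite[Chapter 8]{FOOO}. We use generic transversality in the following standard form; see \cite{FHS}, \cite[Proposition 6.9]{CM} and \cite[Lemma 2.3]{MW}.

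\begin{itemize}
\item[(T)] Suppose the boundary conditions avoid an almost complex hypersurface. Let the $t$-dependent almost complex structure vary freely in an open set $U$ away from the hypersurface, and keep it fixed elsewhere. For a generic choice, the strips that meet $U$ are regular, and among them tangency to the hypersurface occurs in codimension at least $2$. The same holds for $s$-dependent structures varied over an open interval $I$, and for one-parameter families of these, if ``meets $U$'' means that $u(I\times[0,1])\cap U\neq\emptyset$.
\end{itemize}

\subsection{Lagrangians of a Heegaard splitting}

Let $H$ be a handlebody bounded by $\Sigma$, and $\Gamma\subset H$ a knot or the empty set. The representations $\pi_1(H\setminus\Gamma)\to SU(2)$ that send the meridian of $\Gamma$ to $-1$ form a Lagrangian $L(H,\Gamma)\subset Z$, diffeomorphic to $SU(2)^g$. For a Heegaard splitting $H_0\cup_\Sigma H_1$, with $\Sigma$ oriented as $\partial H_0$, one sets
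\[
HSI(H_0\cup_\Sigma H_1,\,[\Gamma_0]+[\Gamma_1])=HF\big(L(H_0,\Gamma_0),L(H_1,\Gamma_1)\big).
\]
Up to isomorphism, this group depends only on the manifold and on the class modulo $2$; see \cite[Theorem 1.1]{MW} and \cite[Section 1.4 and Proposition 4.3]{these}.

\section{Surgery}

We first show that a cobordism with three ends gives an exact triangle. We then write down the cobordism and deduce Theorem~\ref{main}.

\subsection{Cobordisms with three ends and Floer homology}\label{sec:floer}

Let $\omega_\cc$ be the standard area form of $\cc$. On $\cc\times M$ put $\Omega=\omega_\cc\oplus\omega$ and $\tilde\Omega=\omega_\cc\oplus\tilde\omega$. Set
\[
D_m=\{z\in\cc:\ |\re z|<m,\ |\im z|<m\},\qquad e_\alpha=i,\quad e_\beta=-1-i,\quad e_\gamma=1-i .
\]

\begin{defi}
A \emph{tripod} with ends $(L_\alpha,L_\beta,L_\gamma)$ is a properly embedded, simply connected, spin Lagrangian $V\subset\cc\times M$, contained in $\cc\times\W$, such that for some $N>0$
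\[
V\setminus(D_N\times M)=\bigsqcup_{\delta\in\{\alpha,\beta,\gamma\}}[N,\infty)\,e_\delta\times L_\delta .
\]
\end{defi}

\begin{theo}\label{tri}
Let $L_\alpha,L_\beta,L_\gamma,K\subset\W$ be closed, simply connected, spin Lagrangians. If there is a tripod $V$ with ends $(L_\alpha,L_\beta,L_\gamma)$, then there is a long exact sequence
\[
\cdots\to HF(L_\alpha,K)\to HF(L_\beta,K)\to HF(L_\gamma,K)\to HF(L_\alpha,K)\to\cdots .
\]
\end{theo}

\subsubsection{Projection of strips to the plane}

Make $K$ transverse to the three $L_\delta$, and fix $(J_t)$ generic for the three pairs $(L_\delta,K)$. Put
\[
h=N+1,\qquad p_\delta=he_\delta,\qquad K_r=\{\im z=r\}\times K .
\]
The Lagrangians $K_{\pm h}$ meet $V$ transversally: $K_h$ above $p_\alpha$, and $K_{-h}$ above $p_\beta$ and $p_\gamma$.

Let $\mathbf J=(\mathbf J_{s,t})$ be $\Omega$-compatible almost complex structures on $\cc\times M$, and let $r\colon\rr\to[-h,h]$ be smooth. Near each end of $\rr$, assume that both are independent of $s$ and that $r\in\{-h,h\}$. We say that $\mathbf J$ has \emph{size $m$} if it equals $i\oplus J_t$ outside $D_m\times\W$. A \emph{strip} will be a finite-energy $\mathbf J$-holomorphic map
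\[
u=(v,w)\colon\rr\times[0,1]\to\cc\times M,\qquad u(s,0)\in V,\qquad u(s,1)\in K_{r(s)},
\]
that converges to intersection points $x_\pm$ as $s\to\pm\infty$. If $\mathbf J$ has size $m$, then $v$ is holomorphic wherever $v\notin\overline{D}_m$.

Recall Hopf's lemma: a nonconstant harmonic function on a half-disc, $C^1$ up to the boundary, has positive outward derivative at a maximum point in the open straight edge.

\begin{lemma}\label{bound}
If $\mathbf J$ has size $m\geq h$, every strip satisfies
\[
|\im v|\leq m,\qquad |\re v|\leq m+\Lambda,\qquad\text{where }\Lambda=1+\sup|r'| .
\]
\end{lemma}

\begin{proof}
Suppose that $f=\pm\im v$ exceeds $m$ somewhere. Then it attains its maximum, it is harmonic near each maximum point, and no such point lies on $t=1$. Near a maximum point on $t=0$, the path $v(s,0)$ runs along a ray that is not horizontal. At that point $\partial_sf=0$, so $\partial_sv=0$, and hence $\partial_tf=0$. By the maximum principle and Hopf's lemma, the set of maximum points is open as well as closed. This is absurd, since it misses $t=1$.

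It follows that $v(s,0)\in\overline{D}_m$ for all $s$. So $f=\pm\re v-\Lambda t$ is at most $m$ on $t=0$, and also in the limits $s\to\pm\infty$. Where $f>m$, the map $v$ is holomorphic and $f$ is harmonic. At such a point on $t=1$ we have $\partial_tf=\mp r'-\Lambda<0$, so it is not a maximum. A maximum greater than $m$ would therefore be attained only in the interior, which the maximum principle forbids.
\end{proof}

\begin{lemma}\label{direction}
Suppose that $\mathbf J$ has size $N$ and that $r\equiv\epsilon h$, with $\epsilon=\pm1$. For every strip, either $v$ is constant, or $\epsilon=-1$, $v(+\infty)=p_\beta$ and $v(-\infty)=p_\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bound} with $m=h$, the function $f=\epsilon\im v$ is at most $h$. It equals $h$ on $t=1$, and $v$ is holomorphic near $f^{-1}(h)$ because $h>N$. If $f=h$ at an interior point, then $f\equiv h$ and $v$ is constant. Otherwise Hopf's lemma gives
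\[
\epsilon\,\partial_s\re v(s,1)=\partial_tf(s,1)>0\qquad\text{for all }s .
\]
For $\epsilon=1$ this is impossible, since both limits equal $p_\alpha$. For $\epsilon=-1$ it forces the stated limits, since $\re p_\beta<\re p_\gamma$.
\end{proof}

\subsubsection{Construction of the complexes}

We count the strips that avoid $\widehat R=\cc\times R$.

\begin{prop}\label{slide}
For generic $s$-independent $\mathbf J$ of size $N$, the rule of Section~\ref{sec:HF} defines complexes $CF(V,K_h)$ and $CF(V,K_{-h})$ over $\zz$. They are chain homotopy equivalent.
\end{prop}

\begin{proof}
The standard construction uses three kinds of moduli spaces:
\begin{enumerate}
\item[$(a)$] strips of index at most $2$, with $r\equiv\pm h$ and $\mathbf J$ independent of $s$, for the differentials;
\item[$(b)$] strips of index at most $1$, with $r$ going from $-h$ to $h$ or from $h$ to $-h$, for the two continuation maps;
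\item[$(c)$] strips of index at most $0$, in a one-parameter family joining a concatenation of the two data $(b)$ to the data $(a)$, for the homotopies between the composites and the identity.
\end{enumerate}
In $(b)$ and $(c)$ we take $\mathbf J$ of size $h+1$, and keep $\sup|r'|$ and $\int|r'|$ uniformly bounded. We show that these spaces are regular and compact up to breaking. Gluing, with the orientations given by the spin structures, then yields the proposition.

\emph{Transversality.} In case $(a)$, suppose first that $v\equiv p_\delta$. The linearized operator is the direct sum of that of $w$ and of $\bar\partial$ on the trivial line bundle, with constant boundary conditions $\rr e_\delta$ and $\rr$. These lines are transverse, so the second operator is invertible. Hence $u$ is regular and has the same index as $w$. If $v$ is not constant, then by Lemma~\ref{direction} the path $u(s,0)$ joins two different ends of $V$. It therefore meets $D_N\times\W$, and (T) applies.

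In cases $(b)$ and $(c)$, we claim that $u(I\times[0,1])$ meets $D_{h+1}\times\W$ for every open interval $I$. If not, $v$ is holomorphic on $I\times[0,1]$, and by Lemma~\ref{bound} it maps $I\times\{0\}$ to one of the three points $(h+1)e_\delta$. Then $v$ is constant on $I\times[0,1]$, contradicting $|\im v(s,1)|\leq h$. So (T) applies again.

Thus, generically, the moduli spaces of all strips are regular, whether or not the strips meet $\widehat R$. In the index ranges above they have dimension at most $1$, modulo translation in case $(a)$, so their elements are transverse to $\widehat R$.

\emph{Energy.} The form $\Omega$ vanishes on $V$, and has the primitive $\re z\,d(\im z)$ on $\cc\times K$. Both manifolds are simply connected. So two strips that avoid $\widehat R$ and have the same limits differ, up to homotopy, by a sphere in $\cc\times\N$. This sphere has area $\kappa c_1$ by Proposition~\ref{compactif}$(i),(ii)$, and the indices differ by $2c_1$. Stokes' formula gives
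\[
\int u^*\Omega+\int_\rr r'(s)\re v(s,1)\,ds=\frac\kappa2\ind(u)+\mathrm{const}(x_-,x_+).
\]
By Lemma~\ref{bound}, the strips we count have bounded energy and lie in a fixed compact set, so Gromov compactness applies. By Proposition~\ref{compactif}$(iii)$, their limits also determine their index modulo $8$.

\emph{Bubbling.} We follow \cite[Proposition 2.10]{MW}. Consider a Gromov limit of strips that avoid $\widehat R$. We have $\tilde\Omega(\xi,\mathbf J\xi)\geq0$, with strict inequality for $\xi\neq0$ off $\widehat R$. Since the Lagrangians are simply connected, the index of a bubble is even and equals $2/\kappa$ times its $\tilde\Omega$-area.

The strip components of the limit have total index at least $0$ in cases $(a)$ and $(b)$, and at least $-1$ in case $(c)$. A bubble of positive $\tilde\Omega$-area can therefore occur only in case $(a)$, for a sequence of index $2$, with all strip components constant. But then $x_-=x_+$, and the index is divisible by $8$, a contradiction.

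Every nonconstant bubble thus has zero $\tilde\Omega$-area and lies in $\widehat R$. It is a sphere, because the Lagrangians avoid $\widehat R$. Its intersection number with $\widehat R$ is at most $-2$, by Proposition~\ref{compactif}$(iv)$. Suppose there are $b$ such spheres, and that the strip components meet $\widehat R$ at $k$ points. These intersections are transverse, so each carries a bubble; otherwise the approximating strips would meet $\widehat R$ too. Hence $k\leq b$. The total intersection number is zero, so $0\leq k-2b$. Therefore $b=k=0$, and the limit is a broken strip that avoids $\widehat R$.
\end{proof}

\subsubsection{Proof of the triangle}

\begin{proof}[Proof of Theorem~\ref{tri}]
The generators above $p_\delta$ correspond to the points of $L_\delta\cap K$. By Lemma~\ref{direction}, the strips between two of them are exactly the maps $(p_\delta,w)$, where $w$ is a $J_t$-holomorphic strip for $(L_\delta,K)$.

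The signs agree as well. The linearized problem at $(p_\delta,w)$ is the sum of that at $w$ and a fixed invertible problem. The spin structures are the product ones, because $L_\delta$ and $K$ are simply connected. Orientations are compatible with direct sums, so, after orienting the generators suitably, the part of the differential above $p_\delta$ is that of $CF(L_\delta,K)$.

Consequently $CF(V,K_h)=CF(L_\alpha,K)$. In $CF(V,K_{-h})$, the only other terms of the differential go from generators above $p_\beta$ to generators above $p_\gamma$, again by Lemma~\ref{direction}. We get a short exact sequence of complexes
\begin{equation}\label{ses}
0\to CF(L_\gamma,K)\to CF(V,K_{-h})\to CF(L_\beta,K)\to0 .
\end{equation}
By Proposition~\ref{slide}, the middle term is homotopy equivalent to $CF(L_\alpha,K)$. The homology sequence of \eqref{ses} is the one we want.
\end{proof}

\subsection{The quaternionic line in the moduli space}

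From now on, let $L_\alpha,L_\beta,L_\gamma\subset Z$ be defined by $B_2=\dots=B_g=1$ together with, respectively,
\begin{equation}\label{ends}
B_1=-A_1,\qquad A_1=1,\qquad B_1=1 .
\end{equation}

\begin{prop}\label{tripod}
There is a tripod with ends $(L_\alpha,L_\beta,L_\gamma)$.
\end{prop}

\subsubsection{The symplectic form on commuting pairs}

Identify $SU(2)$ with the unit quaternions. Define a proper embedding $\Psi$ of $(\hh^*)^2\times SU(2)^{g-1}$ into $\cc\times SU(2)^{2g}$ by
\[
\Psi(x,y,A_2,\dots,A_g)=\Big(\log\frac{|y|}{|x|}+i\log|xy|\ ;\ \frac x{|x|},\frac y{|y|},A_2,1,\dots,A_g,1\Big).
\]
When $x$ and $y$ commute, this point lies in $\cc\times Z$. On $(\cc^*)^2$, put $\varpi=\re(d\log x\wedge d\log y)$.

\begin{lemma}\label{lagr}
Let $P\subset(\hh^*)^2$ be a $4$-dimensional submanifold. Suppose that $P$ is the union of the $SU(2)$-conjugates of a real surface $S\subset(\cc^*)^2$ on which $\varpi$ vanishes. Then $V=\Psi(P\times SU(2)^{g-1})$ is Lagrangian in $\cc\times M$.
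\end{lemma}

\begin{proof}
The dimension of $V$ is $3g+1$, half that of $\cc\times M$. Its points are parametrized by
\[
x=e^{p+an},\qquad y=e^{q+bn},\qquad A_j=e^{\xi_j}\quad(j\geq2),
\]
where $(e^{p+ia},e^{q+ib})\in S$, $n$ is a unit imaginary quaternion, and $\xi_j\in\mathfrak{su}(2)$. By Sard's theorem, it suffices to show that $\Omega$ pulls back to zero under this parametrization.

Choose disjoint one-holed tori $T_1,\dots,T_g$ in the interior of $\Sigma'$, such that $a_j$ and $b_j$ meet only $T_j$. Let $\eta_j,\zeta_j$ be closed real $1$-forms supported in $T_j$ and dual to the basis $a_j,b_j$, so that $\int\eta_j\wedge\zeta_j=1$. The connection
\[
an\,\eta_1+bn\,\zeta_1+\sum_{j\geq2}\xi_j\,\eta_j
\]
is closed and abelian on each $T_j$, and zero elsewhere. So it is flat, and its holonomies are $(e^{an},e^{bn},e^{\xi_2},1,\dots,e^{\xi_g},1)$. Only $T_1$ contributes to \eqref{HJ}. Since $\langle n,n\rangle=2$, $\langle n,dn\rangle=0$ and $\langle dn\wedge dn\rangle=0$, the form $\tilde\omega$ pulls back to
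\[
\langle d(an)\wedge d(bn)\rangle=2\,da\wedge db .
\]
The form $\omega_\cc$ pulls back to $d(q-p)\wedge d(p+q)=-2\,dp\wedge dq$. As $\omega=\tilde\omega$ near $Z$, the pull-back of $\Omega$ is
\[
-2\,(dp\wedge dq-da\wedge db)=-2\varpi|_S=0 .\qedhere
\]
\end{proof}

The lemma applies to the line
\[
P_0=\{(x,y)\in(\hh^*)^2:\ x+y=1\}\cong\hh\setminus\{0,1\},
\]
because every quaternion is conjugate to a complex number, and $\varpi$ vanishes on every complex curve. It remains to make the ends of $P_0$ exactly cylindrical.

\subsubsection{Straightening the ends}

\begin{proof}[Proof of Proposition~\ref{tripod}]
The involutions
\[
\sigma(x,y)=(y,x),\qquad\tau(x,y)=(x^{-1},-yx^{-1})
\]
preserve $P_0$, commute with conjugation, and change the sign of $\varpi$. Let $U=\{|x|<\frac14,\ \frac12<|y|<2\}$. The open sets $U$, $\sigma U$ and $\tau U$ are disjoint, and each contains one end of $P_0$. So it is enough to treat the end in $U$, which is the graph of $y=1-x$.

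Take a smooth $\chi\colon\rr\to[0,1]$, equal to $0$ on $(-\infty,-4]$ and to $1$ on $[-2,\infty)$, with $|\chi'|\leq1$. For a quaternion $x$ with $0<|x|<\frac14$, put
\[
F(x)=-\re\sum_{k\geq1}\frac{x^k}{k^2},\qquad
\phi(x)=\chi(\log|x|)\log(1-x)+\chi'(\log|x|)\,F(x),
\]
and let $E$ be the graph of $y=e^{\phi(x)}$. Since $|\phi|\leq2\sum_{k\geq1}4^{-k}=\frac23<\log2$, we have $E\subset U$. This graph agrees with $P_0$ for $|x|\geq e^{-2}$, and with $\{y=1\}$ for $|x|\leq e^{-4}$.

The map $\phi$ commutes with conjugation and preserves $\cc$. So $E$ is the union of the conjugates of the surface $E\cap(\cc^*)^2$. For complex $x$ we have $dF=\re(\log(1-x)\,d\log x)$, and hence
\[
\re(\phi\,d\log x)=d\big(\chi(\log|x|)\,F\big).
\]
Differentiating shows that $\varpi$ vanishes on $E\cap(\cc^*)^2$.

Replace the three ends of $P_0$ by $E$, $\sigma E$ and $\tau E$. The result $P$ is properly embedded and satisfies the hypothesis of Lemma~\ref{lagr}. The Lagrangian $V=\Psi(P\times SU(2)^{g-1})\subset\cc\times Z$ is diffeomorphic to $(\hh\setminus\{0,1\})\times SU(2)^{g-1}$, which is simply connected and parallelizable. Outside a compact set, $P$ consists of
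\[
\{y=-x,\ |x|\geq e^4\},\qquad\{x=1,\ |y|\leq e^{-4}\},\qquad\{y=1,\ |x|\leq e^{-4}\}.
\]
The corresponding parts of $V$ are $[8,\infty)e_\alpha\times L_\alpha$, $[4,\infty)e_\beta\times L_\beta$ and $[4,\infty)e_\gamma\times L_\gamma$. So $V$ is a tripod.
\end{proof}

\subsection{Proof of the surgery triangle}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a Heegaard splitting $Y=C\cup_\Sigma H$, where $H$ is a handlebody of genus $g$ and $C$ is a collar of $\partial Y$ with $g-1$ one-handles attached. Since $Y$ is obtained from $H$ by adding two-handles, $c$ is represented by a knot $\Gamma\subset H$. Put $K=L(H,\Gamma)$.

Choose the standard generators so that $b_2,\dots,b_g$ are the belt circles of the one-handles, and $a_1,b_1$ correspond to $\beta,-\gamma$ on the torus. This is possible because $\beta\cdot(-\gamma)=1$. The class $\alpha+\beta+\gamma$ has zero intersection with $\beta$ and with $\gamma$, so it vanishes. Thus $\alpha=b_1-a_1$ in the homology of the torus.

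Let $H_\delta$ be the union of $C$ with the solid torus of $Y_\delta$. Then $H_\delta\cup_\Sigma H$ is a Heegaard splitting of $Y_\delta$. The complement in $H_\delta$ of the core $\Gamma_\delta$ of the solid torus retracts onto $C$. Its fundamental group is the quotient of $\pi_1(\Sigma)$ by $b_2,\dots,b_g$, and the meridian of $\Gamma_\delta$ is $\delta$. Comparing with \eqref{ends}, we find
\[
L(H_\alpha,\Gamma_\alpha)=L_\alpha,\qquad L(H_\beta,\emptyset)=L_\beta,\qquad L(H_\gamma,\emptyset)=L_\gamma .
\]
By definition, the Floer homologies of these Lagrangians with $K$ are $HSI(Y_\alpha,c_\alpha+k_\alpha)$, $HSI(Y_\beta,c_\beta)$ and $HSI(Y_\gamma,c_\gamma)$. Proposition~\ref{tripod} and Theorem~\ref{tri} give the exact sequence.
\end{proof}

\begin{remark}\label{rem:orient}
Theorem~\ref{main} also holds if intersection numbers are computed with the other orientation of the torus. In that case $(Y_\alpha,Y_\gamma,Y_\beta)$ is a triad in our sense. Dualizing the sequence \eqref{ses} for this triad gives an exact sequence in cohomology, with arrows in the order $\alpha\to\beta\to\gamma$. The complexes are free of finite rank, so their cohomology and homology are isomorphic as ungraded groups.
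\end{remark}

\end{document}
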